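\documentclass[12pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Forb}{\mathrm{Forb}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}

\title{On the number of linear hypergraphs\\ without a cycle of given length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hypergraph is \textit{linear} if no two of its edges share two vertices. Let $C^r_\ell$ be the $r$-uniform linear cycle of length $\ell$. For all $r\geq 3$ and $\ell\geq 4$, we prove that there are at most $2^{Cn^{1+1/\lfloor \ell/2\rfloor}}$ linear $r$-graphs on $n$ vertices with no copy of $C^r_\ell$, where $C=C(r,\ell)$. This is the upper bound conjectured by Balogh and Li, who proved it for $\ell=4$, and for general $\ell$ when all shorter cycles are forbidden too. It is sharp up to the value of $C$ when $r=3$ and $\ell\in\{4,5,7,9,13\}$.

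The proof combines an expansion lemma, obtained by the delta-system method, with a weighted form of the graph container method. The latter also settles a second conjecture of Balogh and Li: only $2^{O(n^{3/2})}$ graphs on $n$ vertices have $O(n^2/\log^4 n)$ 4-cycles. The order $n^2/\log^4 n$ is best possible.
\end{abstract}

\section{Introduction}
An $r$-graph is a family of $r$-element sets, called edges, and it is \textit{linear} if distinct edges have at most one common vertex. For $\ell\geq4$, the \textit{linear cycle} $C^r_\ell$ consists of $\ell$ cyclically ordered edges, where consecutive edges share exactly one vertex and all other pairs are disjoint. Let $\Forb_L(n,C^r_\ell)$ be the family of $C^r_\ell$-free linear $r$-graphs on $[n]=\{1,\dots,n\}$. The largest number of edges in a member of this family is the \textit{linear Tur\'an number} $\ex_L(n,C^r_\ell)$. The family is closed under deleting edges, so
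\begin{equation}\label{trivial}
2^{\ex_L(n,C^r_\ell)}\leq |\Forb_L(n,C^r_\ell)|\leq 2^{O(\ex_L(n,C^r_\ell)\log n)}.
\end{equation}

Removing the logarithm from bounds of this kind is a classical problem. Kleitman and Winston~\cite{KW} showed that there are $2^{O(n^{3/2})}$ graphs without a 4-cycle, and Morris and Saxton~\cite{MS} obtained the bound $2^{O(n^{1+1/k})}$ for $C_{2k}$-free graphs. For $r\geq 3$, if linearity is not required, the number of $C^r_\ell$-free $r$-graphs is $2^{\Theta(n^{r-1})}$ by a theorem of Balogh, Narayanan and Skokan~\cite{BNS}. Its logarithm was determined asymptotically by Jiang and Longbrake~\cite{JL} for $r\geq5$, and very recently by Balogh, Garcia and Methuku~\cite{BGM} for all $r\geq 3$.

Linear hypergraphs without $C^r_\ell$ are much sparser. Collier-Cartaino, Graber and Jiang~\cite{CGJ} proved that $\ex_L(n,C^r_\ell)=O(n^{1+1/\lfloor\ell/2\rfloor})$. Kostochka, Mubayi and Verstra\"ete conjectured that this is the right order for all $r\geq3$ and $\ell\geq4$ (see~\cite{BL}). For $r=3$, matching constructions were given by Lazebnik and Verstra\"ete~\cite{LV} when $\ell=4$, and by Ergemlidze, Gy\H{o}ri and Methuku~\cite{EGM} when $\ell\in\{5,7,9,13\}$. Balogh and Li~\cite{BL} conjectured that
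\begin{equation}\label{conj}
|\Forb_L(n,C^r_\ell)|=2^{\Theta\left(n^{1+1/\lfloor \ell/2\rfloor}\right)}
\end{equation}
for all $r\geq3$ and $\ell\geq4$, and proved the upper bound for $\ell=4$. For general $\ell$ they proved it for the smaller family of linear $r$-graphs of girth larger than $\ell$; see also~\cite{PTW} for girth five. Spiro and Verstra\"ete~\cite{SV} refined the girth result by fixing the number of edges, and also considered forbidding all Berge cycles of one length. Tian, Yang and Yuan~\cite{TYY} studied the girth problem through a random greedy process. To our knowledge, the upper bound in~\eqref{conj} has remained open for every $\ell\geq5$. We prove it in all cases.

\begin{thm}\label{main}
For all $r\geq3$ and $\ell\geq4$ there is a constant $C=C(r,\ell)$ such that
\[
|\Forb_L(n,C^r_\ell)|\leq 2^{Cn^{1+1/\lfloor \ell/2\rfloor}}.
\]
\end{thm}

This follows from a bound for each number of edges.

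\begin{thm}\label{refined}
For all $r\geq3$ and $\ell\geq4$ there is a constant $C=C(r,\ell)$ such that, for all $n,m\geq1$, the number of members of $\Forb_L(n,C^r_\ell)$ with $m$ edges is at most
\[
\left(\frac{Cn^{1+1/\lfloor \ell/2\rfloor}}{m}\right)^{Cm}.
\]
\end{thm}

We do not prove the lower bound in~\eqref{conj} in general. However, Theorem~\ref{refined} shows that it is equivalent to the extremal conjecture above.

\begin{cor}\label{sharp}
For given $r\geq 3$ and $\ell\geq 4$, the estimate~\eqref{conj} holds if and only if $\ex_L(n,C^r_\ell)=\Theta(n^{1+1/\lfloor\ell/2\rfloor})$. In particular, it holds for $r=3$ and $\ell\in\{5,7,9,13\}$.
\end{cor}

Balogh and Li deduced the case $\ell=4$ from a theorem on graphs: there are $2^{O(n^{3/2})}$ graphs with at most $n^2/(32\log_2^6n)$ 4-cycles. They remarked that the exponent $6$ can be lowered to $5$, and conjectured that it can be lowered to $4$. One of our tools gives a short proof of this conjecture.

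\begin{thm}\label{fourcycles}
For every $A>0$ there is a constant $C$ such that, for all $n\geq2$, at most $2^{Cn^{3/2}}$ graphs on $[n]$ have at most $An^2/\log^4n$ 4-cycles.
\end{thm}

As observed in~\cite{BL}, random graphs show that the bound $2^{O(n^{3/2})}$ fails if $A$ tends to infinity with $n$.

To prove Theorem~\ref{refined}, we remove a constant fraction of the edges and count the ways to put them back. The removed neighbors of a vertex form independent sets in auxiliary graphs, whose edges record paths of length $\ell-2$ in the remaining hypergraph. Auxiliary graphs of this type appear in~\cite{KW,KKS,BL}. The main new step is Lemma~\ref{degree}, which bounds the size of a vertex set inducing maximum degree $\Delta$ in such a graph. The bound grows like $\Delta^{1-\eps}$ rather than $\Delta$, and this saving removes the logarithm from~\eqref{trivial}. These neighborhoods determine the shadow graph of the removed edges. As in~\cite{BL}, we then recover the edges from the cliques of the shadow.

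Throughout, $\Gamma_G(v)$ is the neighborhood of $v$ in a graph $G$, and $d_G(v)=|\Gamma_G(v)|$. We write $e(H)$ for the number of edges of a graph or hypergraph $H$, and $H[S]$ for its subgraph induced by $S$. Logarithms are natural unless a base is shown.

\section{Graphs with few 4-cycles}
\subsection{Preliminary results}
We begin with a standard estimate.

\begin{lemma}\label{degsum}
If a graph $G$ on $[n]$ has at most $n^2$ 4-cycles, then $\sum_{u\in S}d_G(u)\leq n\sqrt{6|S|}$ for every $S\subseteq[n]$.
\end{lemma}
\begin{proof}
Let $c(v,v')$ be the number of common neighbors of $v$ and $v'$. The sum of $\binom{c(v,v')}{2}$ over ordered pairs $v\neq v'$ counts each 4-cycle four times. Since $c\leq1+\binom c2$ for integers $c\geq 0$,
\[
\sum_u d_G(u)^2=\sum_v d_G(v)+\sum_{v\neq v'}c(v,v')\leq n^2+n^2+4n^2.
\]
Now apply the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Weighted container lemma}
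The next lemma is a weighted form of the Kleitman--Winston argument~\cite{KW}, written using the usual deletion recursion for the independence polynomial. We will need it again in Section~\ref{sec:linear}.

Let $V$ be a finite set and $\kappa:\binom V2\to[0,1]$. For $w:V\to[0,1]$, put $|w|=\sum_u w(u)$ and
\[
d_w(u)=\sum_{v\neq u}\kappa(uv)w(v),\qquad
Z(w)=\sum_{S\subseteq V}\ \prod_{u\in S}w(u)\prod_{uv\in\binom S2}(1-\kappa(uv)).
\]
For $u\in V$, let $w_u^-$ and $w_u^+$ be the functions which vanish at $u$ and, for $v\neq u$, satisfy $w_u^-(v)=w(v)$ and $w_u^+(v)=(1-\kappa(uv))w(v)$.

\begin{lemma}\label{container}
Let $\mathcal W$ be a set of functions $V\to[0,1]$ closed under all the operations $w\mapsto w_u^{\pm}$, and let $g:[0,\infty)\to(0,1]$ be nonincreasing. Suppose that for every nonzero $w\in\mathcal W$ with $g(|w|)<1$ there is a vertex $u$ with $w(u)>0$ and
\begin{equation}\label{pivot}
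g(|w|)\,d_w(u)\geq\log\frac1{g(|w|)}.
\end{equation}
Then $\log Z(w)\leq\int_0^{|w|}g$ for every $w\in\mathcal W$.
\end{lemma}
\begin{proof}
We use induction on the size of the support of $w$, starting from $Z(0)=1$. Let $w\neq0$ and $\gamma=g(|w|)$. Choose $u$ in the support satisfying~\eqref{pivot}; if $\gamma=1$, any $u$ in the support will do. We have
\[
Z(w)=Z(w_u^-)+w(u)Z(w_u^+),
\]
where $|w_u^-|=|w|-w(u)$ and $|w_u^+|=|w|-w(u)-d_w(u)$. Since $g\geq\gamma$ on $[0,|w|]$, the induction hypothesis gives
\[
Z(w)\exp\Big(-\int_0^{|w|}g\Big)\leq e^{-\gamma w(u)}\big(1+w(u)e^{-\gamma d_w(u)}\big)\leq e^{-\gamma w(u)}(1+\gamma w(u))\leq1.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{fourcycles}}
We may assume that $n$ is large. Implicit constants in this proof depend only on $A$. Let $T=An^2/\log^4n$, and let $\mathcal G_m$ be the family of graphs on $[n]$ with $m$ edges and at most $T$ 4-cycles. Put $d=m/n$ and $\xi=d/\sqrt n$. By Lemma~\ref{degsum}, $\mathcal G_m$ is empty for $\xi>3/2$. For $\xi\leq1/\log n$ we have $\log|\mathcal G_m|\leq2m\log n\leq2n^{3/2}$. We will show that, for $1/\log n<\xi\leq3/2$,
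\begin{equation}\label{graphrec}
|\mathcal G_m|\leq\exp\left(O(n^{3/2})\Big(\sqrt\xi+\frac1{\xi\log n}\Big)\right)\max_{m'\leq0.9m}|\mathcal G_{m'}|.
\end{equation}
When this inequality is iterated, the values of $\xi$ decrease at least geometrically inside $(1/\log n,3/2]$. The sums of $\sqrt\xi$ and of $1/(\xi\log n)$ are therefore bounded. Hence $|\mathcal G_m|\leq 2^{O(n^{3/2})}$, and summing over $m$ proves the theorem.

To prove~\eqref{graphrec}, let $G\in\mathcal G_m$ and $\tau=96T/d^2$. At most $4T/\tau=d^2/24$ vertices lie in more than $\tau$ 4-cycles. By Lemma~\ref{degsum} they meet at most $m/2$ edges. Delete them, and then repeatedly delete vertices of degree less than $d/4$. The remaining graph $G[V]$ has at least $m/4$ edges and minimum degree at least $d/4$. Put each of its edges into a graph $G'$ independently with probability $1/2$, and let $F=G-E(G')$. By Chernoff's inequality, there is an outcome in which $e(F)\leq0.9m$ and every $u\in V$ has $d_F(u)\geq\delta:=\lceil d/10\rceil$. Also, every $u\in V$ lies in at most $\tau$ 4-cycles of $F$.

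There are at most $2^nm\max_{m'\leq0.9m}|\mathcal G_{m'}|$ choices for $(F,V)$. Fix one; it remains to count the graphs $G'$. For each $u\in V$ fix a set $A_u\subseteq\Gamma_F(u)$ of size $\delta$, and put $c(u,v)=|A_u\cap A_v|$. Then $\sum_{v\neq u}\binom{c(u,v)}2\leq\tau$. Define
\[
\beta=\frac{\log^3n}{d},\qquad \lambda=(\xi/2)^6,\qquad \rho=\frac{\beta\delta^2}{4n},\qquad \kappa(uv)=1-e^{-\beta c(u,v)}.
\]
All of $\beta,\lambda,\rho$ are at most $1$. From $1-e^{-x}\geq x-x^2/2$ we get
\[
\kappa(uv)\geq\frac\beta2c(u,v)-\beta^2\binom{c(u,v)}2.
\]

Let $\mathcal W$ consist of all functions $V\to[0,\lambda]$. Take a nonzero $w\in\mathcal W$ and write $W=|w|$. By the Cauchy--Schwarz inequality,
\[
\sum_{u,v\in V}w(u)w(v)c(u,v)=\sum_{y\in[n]}\Big(\sum_{u:\,y\in A_u}w(u)\Big)^2\geq\frac{\delta^2W^2}{n}.
\]
So some $u$ with $w(u)>0$ satisfies $\sum_{v\neq u}c(u,v)w(v)\geq\delta^2W/n-\lambda\delta$, and hence
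\[
d_w(u)\geq\frac\beta2\Big(\frac{\delta^2W}{n}-\lambda(\delta+2\beta\tau)\Big).
\]
This is at least $\rho W$ whenever $W\geq W_0$, where
\[
W_0=\frac{2\lambda n(\delta+2\beta\tau)}{\delta^2}=O\Big(\lambda\Big(\frac nd+\frac{n^3}{d^5}\Big)\Big)=O(d).
\]
Set $g(W)=1$ for $W\leq W_0$, and $g(W)=\min\{1,\log n/(\rho W)\}$ otherwise. If $g(|w|)<1$, then the left side of~\eqref{pivot} is at least $\log n$, while the right side is at most $\log n$ because $|w|\leq n$. Thus Lemma~\ref{container}, applied to the constant function $\lambda$, gives
\[
\log Z(\lambda)\leq W_0+1+\frac{\log^2n}{\rho}=O\Big(d+\frac{n}{d\log n}\Big).
\]

The graph $G'$ is determined by the sets $S_v=\Gamma_{G'}(v)\subseteq V$, $v\in V$. They satisfy
\[
\sum_v|S_v|\leq2m\qquad\text{and}\qquad\sum_v\sum_{uu'\in\binom{S_v}2}c(u,u')\leq T.
\]
Indeed, the second sum counts distinct 4-cycles of $G$, each with two consecutive edges in $G'$ and the other two in $F$. Each possible $G'$ therefore contributes at least $\lambda^{2m}e^{-\beta T}$ to the expansion of $Z(\lambda)^{|V|}$. So the logarithm of the number of possible $G'$ is at most
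\[
2m\log(1/\lambda)+\beta T+n\log Z(\lambda)=O(n^{3/2})\Big(\xi\log(2/\xi)+\xi+\frac1{\xi\log n}\Big).
\]
As $\xi\log(2/\xi)+\xi=O(\sqrt\xi)$ and $\log(2^nm)=O(m)$, this proves~\eqref{graphrec}.\qed

\section{Linear hypergraphs with a forbidden cycle}\label{sec:linear}
From now on, $r\geq3$ and $\ell\geq4$ are fixed, $k=\lfloor\ell/2\rfloor$, and all constants depend only on $r$ and $\ell$. In this section, $F$ is a linear $r$-graph with no copy of $C^r_\ell$. It may have many shorter cycles, so we first need to control how its paths intersect.

\subsection{Homogeneous families of paths}
Let $\cQ$ be a nonempty finite family of sequences of length $q$, and let $I$ be a set of positions. The \textit{$I$-class} of $P\in\cQ$ consists of the members which agree with $P$ on $I$. We say that $I$ \textit{determines} a position $p$ if the entry at $p$ is constant on every $I$-class. It determines a set of positions if it determines each of them. Let $\cl(I)$ be the set of positions determined by $I$, and call $I$ \textit{closed} if $\cl(I)=I$. The set $\cl(I)$ is closed and has the same classes as $I$. An intersection of closed sets is closed.

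\begin{defi}[Homogeneous family]
The family $\cQ$ is \textit{$\eta$-homogeneous} if, for every $I$ and every $p\notin\cl(I)$, no value occurs at position $p$ in more than an $\eta$-fraction of any $I$-class.
\end{defi}

The following lemma is a version of Jiang and Longbrake's strengthening~\cite[Theorem~3.1]{JL} of F\"uredi's delta-system lemma~\cite{Fu}. We reproduce their argument in the form we need.

\begin{lemma}\label{homog}
For every $q$ and $\eta\in(0,1)$ there is $c>0$ such that every nonempty finite family $\cQ$ of sequences of length $q$ has an $\eta$-homogeneous subfamily of size at least $c|\cQ|$.
\end{lemma}
\begin{proof}
There are $M=q2^q$ pairs $(I,p)$. Call a pair \textit{open} if $I$ does not determine $p$ in $\cQ$. Passing to a subfamily creates no new open pairs. As long as there are an open pair $(I,p)$ and an $I$-class of the remaining family in which more than an $\eta$-fraction of the members have the same entry at $p$, delete that whole class. If at least half of $\cQ$ survives, the survivors form an $\eta$-homogeneous family.

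Otherwise, one pair $(I,p)$ accounts for at least $|\cQ|/(2M)$ deleted members. The classes deleted for this pair have distinct restrictions to $I$. From each of them, keep the members with a most frequent entry at $p$. This gives a subfamily of size at least $\eta|\cQ|/(2M)$ in which $I$ determines $p$. Start again with this subfamily. The number of open pairs drops at each restart, so $c=\frac12(\eta/(2M))^M$ works.
\end{proof}

A \textit{$j$-path} is a sequence $P$ of distinct vertices of $F$, in positions $0,1,\dots,j(r-1)$, such that for each $i\in[j]$ the vertices in the positions
\[
E_i=\{(i-1)(r-1),\dots,i(r-1)\}
\]
form an edge $e_i(P)$ of $F$. For $j\geq1$ we name four positions:
\[
a=0,\qquad x=(j-1)(r-1),\qquad z=j(r-1)-1,\qquad y=j(r-1).
\]
The vertices there are $a(P),x(P),z(P),y(P)$, and $a(P)$ is the \textit{root}. Since $r\geq3$, the positions $x,y,z$ are distinct elements of $E_j$. The \textit{stem} is the set of positions $\{0,\dots,x\}$, or the corresponding part of $P$. To treat both parities together, let
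\[
\pi=\begin{cases}\{z\}&\text{if $\ell$ is odd},\\ \{0,\dots,x\}&\text{if $\ell$ is even.}\end{cases}
\]

Fix $\eta=1/(10r^2\ell^3)$, and say \textit{homogeneous} for $\eta$-homogeneous. Fix $c\in(0,1)$ for which Lemma~\ref{homog} holds for all $q\leq r\ell$. A homogeneous family $\cQ$ of $j$-paths, where $1\leq j\leq k$, has two properties.
\begin{itemize}
\item[(H1)] Let $I$ be closed, and let $W$ be a set of at most $r\ell^2$ vertices. In each $I$-class, at least $9/10$ of the members have no vertex of $W$ in a position outside $I$.
\item[(H2)] A closed set containing two positions of $E_i$ contains all of $E_i$.
\end{itemize}
The first is a union bound. For the second, linearity shows that $e_i(P)$ is constant on each class. So on each class a position of $E_i$ takes at most $r<1/\eta$ values, and by homogeneity it is determined.

\begin{defi}[Switching pair, chain]
A \textit{switching pair} for $\cQ$ is a pair $(I,I')$ of closed sets such that $y\in I$, $\pi\subseteq I'$, and neither set contains $E_j$. Given such a pair, put $I_i=I$ for odd $i$ and $I_i=I'$ for even $i$. A sequence $P_g,P_{g+1},\dots,P_h$ of members of $\cQ$ is a \textit{chain} if, whenever $g\leq i<i'\leq h$, the paths $P_i$ and $P_{i'}$ agree on $I_{i+1}\cap\dots\cap I_{i'}$ and have no other common vertex.
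\end{defi}

By (H2), we have $I\cap E_j=\{y\}$, while $I'\cap E_j$ is $\{z\}$ for odd $\ell$ and $\{x\}$ for even $\ell$.

A chain can be extended by any $P_{h+1}$ in the $I_{h+1}$-class of $P_h$ whose entries outside $I_{h+1}$ avoid all vertices of the chain. In the same way, it can be extended by $P_{g-1}$, using the $I_g$-class of $P_g$. If the chain has at most $\ell$ members, then by (H1) at least $9/10$ of the relevant class can be used.

The idea of adjusting the length of a cycle inside a dense level goes back to Bondy and Simonovits~\cite{BS}, and was used for linear hypergraphs in~\cite{CGJ}. Chains allow us to do this while keeping track of all intersections.

\begin{lemma}\label{chain}
Let $1\leq j\leq k$, and let $(I,I')$ be a switching pair for a homogeneous family of $j$-paths. Then $I\cap I'=\emptyset$. Moreover, if $j\leq k-1$ and $P_0,\dots,P_h$ is a chain with $h=\ell-1-2j$, then $F$ has an $(\ell-2)$-path from $a(P_0)$ to $a(P_h)$.
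\end{lemma}
\begin{proof}
The set $K=I\cap I'$ is closed and disjoint from $E_j$. Consider any chain $P_0,\dots,P_h$ with $h\geq1$ and $h\not\equiv\ell\pmod2$, and put $f_i=e_j(P_i)$. A vertex common to two members of the chain has the same position in both. This has three consequences.
\begin{itemize}
\item Consecutive edges among $f_0,\dots,f_h$ share exactly one vertex, and all other pairs are disjoint.
\item Among these edges, only $f_0$ meets the stem of $P_0$, and only $f_h$ meets the stem of $P_h$. Indeed, $x\notin I_1$, and the parity of $h$ ensures that $x\notin I_h$.
\item The stems of $P_0$ and $P_h$ share exactly the vertices in the positions of $K$. For $h\geq2$ this follows from the definition of a chain. If $h=1$, then $\ell$ is even and $I'$ contains the stem, so the same conclusion holds.
\end{itemize}

Suppose that $K\neq\emptyset$, and let $i<j$ be the largest index with $K\cap E_i\neq\emptyset$. Since $K$ misses $E_{i+1}$, it does not contain $E_i$. By (H2), it meets $E_i$ in exactly one position, which lies outside $E_{i+1}$. Take a chain with $h=\ell-1-2(j-i)$; here $h\geq 1$ because $j-i\leq k-1$. Then
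\[
e_i(P_0),\dots,e_{j-1}(P_0),\ f_0,\dots,f_h,\ e_{j-1}(P_h),\dots,e_i(P_h)
\]
is a linear cycle of length $2(j-i)+h+1=\ell$, a contradiction.

So $K=\emptyset$. For a chain with $h=\ell-1-2j$, the two stems are therefore disjoint. Together with $f_0,\dots,f_h$ they form a path of length $2(j-1)+h+1=\ell-2$ between the two roots.
\end{proof}

\begin{cor}\label{determine}
In a homogeneous family of $j$-paths with $1\leq j\leq k$, at least one of the sets $\{a,y\}$ and $\{a\}\cup\pi$ determines $E_j$.
\end{cor}
\begin{proof}
Otherwise their closures form a switching pair whose intersection contains $a$.
\end{proof}

\subsection{The auxiliary graph and expansion}
\begin{defi}[Layers, auxiliary graph]
For a positive integer $d$, we call $F$ \textit{$d$-layered} if its vertex set is partitioned into $U_0,\dots,U_{k-1}$ so that, for each $j\in[k-1]$, every vertex of $U_{j-1}$ lies in at least $d$ edges whose other vertices are all in $U_j$. These are the \textit{forward edges} at that vertex. The \textit{auxiliary graph} $J$ has vertex set $U_0$, and two vertices are adjacent if they are the first and last vertices of an $(\ell-2)$-path in $F$.
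\end{defi}

Let $F$ be $d$-layered, and fix $X\subseteq U_0$. A $j$-path is \textit{forward} if its root is in $X$ and, for each $i\in[j]$, all vertices of its $i$-th edge except the first are in $U_i$. For $u\in U_j$, let $s(u)$ be the number of distinct roots of forward $j$-paths ending at $u$. On $U_0$, this is the indicator function of $X$. For positive integers $t$ and $\mu$, put
\[
b_j(t)=|\{u\in U_j:s(u)\geq t\}|,\qquad
\phi_j(\mu)=\sum_{u\in U_j}\min\{s(u),\mu\}=\sum_{t=1}^{\mu}b_j(t).
\]
The next lemma says that these quantities grow from one layer to the next if $J[X]$ has small degrees.

\begin{lemma}[Expansion lemma]\label{expansion}
Let $C_1=8/c^2$, and let $\Delta$ be a positive integer with $d\geq C_1\Delta^3$. If $J[X]$ has maximum degree at most $\Delta$, then for all $j\in[k-1]$ and $t,\sigma\in[\Delta]$,
\begin{equation}\label{exp}
d\,b_{j-1}(t)\leq C_1\left(\frac{\phi_j(\sigma)}{t}+\frac{\Delta}{\sigma}\,b_j(t)\right).
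\end{equation}
\end{lemma}
\begin{proof}
Let $B=\{u\in U_{j-1}:s(u)\geq t\}$ and $b=|B|$. We may assume that $b>0$. For each $u\in B$, fix $t$ forward $(j-1)$-paths ending at $u$ with distinct roots. Also fix $d$ forward edges at $u$, each ordered with $u$ first. Concatenation gives $tdb$ forward $j$-paths. Let $\cQ$ be a homogeneous subfamily with $|\cQ|\geq ctdb$.

A member of $\cQ$ is determined by its root and its last edge, and each edge is the last edge of at most $t$ members. For every $P\in\cQ$ we have $s(y(P))\geq t$ and, by reordering the last edge, $s(z(P))\geq t$. So each of the positions $y$ and $z$ takes at most $b_j(t)$ values on $\cQ$.

\medskip\noindent\textbf{Finding a switching pair.}
If $\{y\}$ or $\{z\}$ determines $E_j$, then $b_j(t)\geq|\cQ|/t\geq cdb$, and~\eqref{exp} follows. Assume that neither does. The stem does not determine $E_j$ either, since there are at most $tb<|\cQ|$ stems.

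For even $\ell$, Corollary~\ref{determine} now shows that $\{a,y\}$ determines $E_j$. For odd $\ell$ it gives the same conclusion after, if necessary, we interchange the last two entries of every member. Thus
\begin{equation}\label{inj}
\text{each $P\in\cQ$ is determined by the pair $(a(P),y(P))$.}
\end{equation}
The sets $I=\cl(\{y\})$ and $I'=\cl(\pi)$ form a switching pair. Put $h=\ell-1-2j$. By Lemma~\ref{chain}, the roots $a(P_0)$ and $a(P_h)$ are adjacent in $J[X]$ for every chain $P_0,\dots,P_h$. It follows that, for $P,P'\in\cQ$,
\begin{equation}\label{common}
\text{if $y(P)=y(P')$, then $a(P)$ and $a(P')$ have a common neighbor in $J[X]$.}
\end{equation}
Indeed, by (H1) we can build a chain $P,P_1,\dots,P_h$ in which all new entries also avoid $P'$. Since $P$ and $P'$ agree on $I$, the sequence $P',P_1,\dots,P_h$ is a chain as well.

\medskip\noindent\textbf{Extending the paths by one edge.}
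Choose $P_1\in\cQ$ uniformly at random, and then choose $P_0$ uniformly from its $I$-class. Let $\nu$ be the size of this class. Let the positive integer $\tau$ be a median of $\nu$, so that each of the events $\nu\leq\tau$ and $\nu\geq\tau$ has probability at least $1/2$. By~\eqref{inj} we have $\nu\leq s(y(P_1))$. At least half of $\cQ$ lies in $I$-classes of size at most $\tau$, and therefore
\begin{equation}\label{median}
\phi_j(\tau)\geq\frac{|\cQ|}{2}\qquad\text{and}\qquad b_j(t)\geq\frac{|\cQ|}{2\tau}.
\end{equation}
If $\tau\leq\sigma$, the first inequality gives~\eqref{exp}. So assume that $\tau>\sigma$.

If $\ell$ is even, call the pair $(P_0,P_1)$ \textit{good} when $\nu\geq\tau$ and $P_0,P_1$ is a chain. If $\ell$ is odd, then $h\geq2$. In this case, fix in advance, for every value $u$ taken at position $z$, a chain $P_2^u,\dots,P_h^u$ with $z(P_2^u)=u$. Call $(P_0,P_1)$ \textit{good} when $\nu\geq\tau$ and
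\[
P_0,P_1,P_2^u,\dots,P_h^u\quad\text{is a chain, where $u=z(P_1)$.}
\]
Conditioned on $u$, the path $P_1$ is uniform in the $I'$-class of $P_2^u$. Hence, for either parity, at most two applications of (H1) show that the pair is good with probability at least $1/2-2/10>1/4$.

For a good pair, the edge $e_j(P_1)$ meets $P_0$ only in $y(P_0)$. Append this edge to $P_0$, ordered by a fixed rule so that it ends with $z(P_1),x(P_1)$. We obtain a $(j+1)$-path $R$ with stem $P_0$ and
\[
a(R)=a(P_0),\qquad x(R)=y(P_0),\qquad z(R)=z(P_1),\qquad y(R)=x(P_1).
\]
Let $\cR$ be the family of paths obtained in this way. Each arises from at most $t$ good pairs, and each good pair has probability at most $1/(\tau|\cQ|)$. Thus $|\cR|\geq\tau|\cQ|/(4t)$.

\medskip\noindent\textbf{Counting the extended paths.}
By~\eqref{inj}, a member of $\cR$ is determined by its root and its entries in $E_{j+1}$. Since $j+1\leq k$, we may apply Lemma~\ref{homog} to $\cR$ and Corollary~\ref{determine} to the resulting subfamily. It follows that the members of $\cR$ have at least
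\[
M:=\frac{c\tau|\cQ|}{4t}\geq\frac{c^2\tau db}{4}
\]
distinct restrictions either to $\{a,y\}$ or to $\{a\}\cup\pi$. Here the positions are those of a $(j+1)$-path.

The first alternative is impossible. There are at most $b$ choices for $y(R)=x(P_1)$, then at most $t$ choices for $a(P_1)$, and then, by~\eqref{common}, at most $\Delta^2$ choices for $a(R)=a(P_0)$. This gives at most $\Delta^3b\leq c^2db/8<M$ restrictions. So the second alternative holds.

If $\ell$ is even, the restriction of $R$ to $\{a\}\cup\pi$ is $P_0$. Hence $M\leq|\cQ|$, that is, $\tau\leq4t/c$. By~\eqref{median} we get $b_j(t)\geq c^2db/8$, which gives~\eqref{exp}.

If $\ell$ is odd, the restriction is $(a(R),z(R))$. There are at most $b_j(t)$ choices for $u=z(R)$. Since the pair is good, $a(R)$ is a neighbor of the fixed vertex $a(P_h^u)$ in $J[X]$. Hence $M\leq\Delta b_j(t)$. As $\tau>\sigma$, this again gives~\eqref{exp}.
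\end{proof}

\subsection{Independent sets in the auxiliary graph}
In this subsection, $n$ is sufficiently large, and $F$ is $d$-layered with at most $n$ vertices, where $d\geq n^{1/(3k)}$. We first apply Lemma~\ref{expansion} through all the layers.

\begin{lemma}\label{degree}
There are constants $C_2$ and $\eps\in(0,1)$ such that the following holds for every positive integer $\Delta$. If $X\subseteq U_0$ and $J[X]$ has maximum degree at most $\Delta$, then
\[
|X|\leq C_2\,\Delta^{1-\eps}\,\frac{n}{d^{k-1}}.
\]
\end{lemma}
\begin{proof}
Let $\Delta_1=\lfloor(d/C_1)^{1/3}\rfloor$, and suppose first that $\Delta\leq\Delta_1$. Put $L=C_1(1+\log\Delta)$. Summing~\eqref{exp} over $t\in[\mu]$ gives
\begin{equation}\label{summed}
d\,\phi_{j-1}(\mu)\leq L\Big(\phi_j(\sigma)+\frac\Delta\sigma\,\phi_j(\mu)\Big)\qquad\text{for all }\mu,\sigma\in[\Delta].
\end{equation}
Let $\beta_{k-1}=1$ and $\beta_{j-1}=\beta_j^2/2$. We show by downward induction on $j$ that
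\begin{equation}\label{down}
\phi_j(\mu)\leq n\Delta\Big(\frac{3L}{d}\Big)^{k-1-j}\Big(\frac\mu\Delta\Big)^{\beta_j}\qquad\text{for all }\mu\in[\Delta].
\end{equation}
For $j=k-1$ this is the trivial bound $\phi_{k-1}(\mu)\leq n\mu$. To pass from $j$ to $j-1$, put $\theta=\mu/\Delta$ and $\sigma=\lceil\Delta\theta^{\beta_j/2}\rceil$. Then $\sigma\in[\Delta]$ and $\sigma\leq2\Delta\theta^{\beta_j/2}$, so
\[
\Big(\frac\sigma\Delta\Big)^{\beta_j}+\frac\Delta\sigma\,\theta^{\beta_j}\leq2\theta^{\beta_j^2/2}+\theta^{\beta_j/2}\leq3\theta^{\beta_{j-1}}.
\]
Together with~\eqref{summed}, this proves~\eqref{down} for $j-1$. In particular,
\begin{equation}\label{small}
|X|=\phi_0(1)\leq(3L)^{k-1}\Delta^{1-\beta_0}\frac n{d^{k-1}}=O\Big(\Delta^{1-\beta_0/2}\frac n{d^{k-1}}\Big).
\end{equation}

Now let $\Delta>\Delta_1$; we may assume that $\Delta\leq n$. Partition $X$ into $p=\lceil\Delta/\Delta_1\rceil$ parts, possibly empty, so that as few edges of $J$ as possible lie inside parts. By minimality, each vertex has at most $\Delta/p\leq\Delta_1$ neighbors in its own part. Applying~\eqref{small} to each part gives
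\[
|X|=O\Big(\Delta\,\Delta_1^{-\beta_0/2}\frac n{d^{k-1}}\Big).
\]
Since $\Delta_1\geq n^{1/(10k)}\geq\Delta^{1/(10k)}$, the lemma holds with $\eps=\beta_0/(20k)$.
\end{proof}

\begin{lemma}\label{indep}
Let $D=\max\{d,\,C_2n/d^{k-1}\}$ and $\lambda=(d/D)^{1+1/\eps}$. Then
\[
\sum_{S\text{ independent in }J}\lambda^{|S|}\leq\exp(O(d)).
\]
\end{lemma}
\begin{proof}
We apply Lemma~\ref{container}, with $\kappa$ the indicator function of $E(J)$ and $\mathcal W=\{\lambda\mathbf 1_X:X\subseteq U_0\}$. The sum to be bounded is $Z(\lambda\mathbf 1_{U_0})$. Let $g(0)=1$ and, for $W>0$,
\[
g(W)=\min\Big\{1,\ \frac4\eps\Big(\frac dW\Big)^{1+\eps/2}\Big\}.
\]
Take $w=\lambda\mathbf 1_X$, and suppose that $W=|w|$ satisfies $g(W)<1$. Then $W>d$, so $|X|>d/\lambda\geq D$. By Lemma~\ref{degree}, some $u\in X$ has degree at least $(|X|/D)^{1/(1-\eps)}\geq(|X|/D)^{1+\eps}$ in $J[X]$. By the choice of $\lambda$,
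\[
d_w(u)\geq\lambda\Big(\frac W{\lambda D}\Big)^{1+\eps}=\Big(\frac Wd\Big)^{1+\eps}.
\]
Consequently,
\[
g(W)d_w(u)\geq\frac4\eps\Big(\frac Wd\Big)^{\eps/2}\geq2\log\frac Wd\geq\log\frac1{g(W)}.
\]
This verifies~\eqref{pivot}, and the lemma follows from $\int_0^\infty g=O(d)$.
\end{proof}

\section{Hypergraph enumeration}
We now prove the results on linear hypergraphs. Write $N=n^{1+1/k}$. We use the following bound on the linear Tur\'an number.

\begin{thm}[Collier-Cartaino, Graber and Jiang~\cite{CGJ}]\label{turan}
There is a constant $A=A(r,\ell)\geq1$ such that $\ex_L(n,C^r_\ell)\leq AN$ for all $n$.
\end{thm}

\subsection{Proof of Theorem~\ref{refined}}
The \textit{shadow graph} $\partial H$ of an $r$-graph $H$ consists of the pairs of vertices which lie in a common edge. The first lemma shows that few hypergraphs share a given shadow. Balogh and Li~\cite{BL} used a clique count in this way for $\ell=4$.

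\begin{lemma}\label{shadow}
If $H\in\Forb_L(n,C^r_\ell)$, then $\partial H$ has $O(e(H))$ cliques of size $r$. Hence at most $2^{O(e(H))}$ $r$-graphs on $[n]$ have the same shadow as $H$.
\end{lemma}
\begin{proof}
Let $G=\partial H$, and for $uu'\in E(G)$ let $e_{uu'}$ be the edge of $H$ containing this pair. Fix a vertex $v$, and suppose that $G[\Gamma_G(v)]$ has a subgraph $G'$ of minimum degree larger than $M=2r^2\ell$.

Starting from any $u_1\in V(G')$, we build a path $u_1,\dots,u_{\ell-1}$ in $G'$. Given $u_1,\dots,u_i$, let $W$ be the union of $e_{vu_1},e_{u_1u_2},\dots,e_{u_{i-1}u_i}$. Choose a neighbor $u_{i+1}$ of $u_i$ in $G'$ with
\[
e_{u_iu_{i+1}}\cap W=\{u_i\}\qquad\text{and}\qquad e_{vu_{i+1}}\cap W=\{v\}.
\]
By linearity, at most $|W|$ edges through $u_i$ contain another vertex of $W$, and the same holds for $v$. So at most $2r|W|\leq M$ vertices are excluded, and the choice is possible. The edges $e_{vu_1},e_{u_1u_2},\dots,e_{u_{\ell-1}v}$ form a copy of $C^r_\ell$, a contradiction.

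Thus $G[\Gamma_G(v)]$ is $M$-degenerate, and so it has at most $2^Md_G(v)$ nonempty cliques. Since $\sum_vd_G(v)=r(r-1)e(H)$, the first statement follows. The second holds because every edge of an $r$-graph is an $r$-clique of its shadow.
\end{proof}

The second lemma selects the edges to be removed, and leaves layers behind.

\begin{lemma}\label{split}
There is a constant $\alpha\in(0,1)$ such that the following holds for large $n$. For every linear $r$-graph $H$ on $[n]$ with $m\geq n^{1+1/(2k)}$ edges, there are disjoint sets $V_1,\dots,V_r,U_1,\dots,U_{k-1}\subseteq[n]$ such that
\begin{itemize}
\item[\upshape(i)] at least $\alpha m$ edges have one vertex in each of $V_1,\dots,V_r$;
\item[\upshape(ii)] for each $j\in[k-1]$, every vertex in any of these sets lies in at least $\alpha m/n$ edges whose other vertices are all in $U_j$.
\end{itemize}
\end{lemma}
\begin{proof}
Repeatedly delete vertices of degree less than $m/(2n)$. The remaining hypergraph $H_1$ has at least $m/2$ edges and minimum degree at least $m/(2n)$. Assign its vertices independently and uniformly to the $p=r+k-1$ sets, and let $\alpha=p^{-r}/4$.

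By linearity, each count in (ii), taken in $H_1$, is binomial with mean at least $p^{1-r}m/(2n)$. By Chernoff's inequality and a union bound, (ii) holds with probability $1-o(1)$. The proportion of edges of $H_1$ with one vertex in each $V_i$ has mean at least $p^{-r}$. It is therefore at least $p^{-r}/2$ with probability at least $p^{-r}/2$. So some outcome satisfies both (i) and (ii).
\end{proof}

\noindent\textit{Proof of Theorem~\ref{refined}.}
Let $\mathcal H_m$ be the set of members of $\Forb_L(n,C^r_\ell)$ with $m$ edges. By Theorem~\ref{turan} we may assume that $m\leq AN$. Put
\[
\psi(m)=m\log\frac{3AN}{m},\qquad\psi(0)=0.
\]
On $[0,AN]$ this function is increasing and satisfies $\psi(m)\geq m$. It suffices to prove that
\begin{equation}\label{goal}
|\mathcal H_m|\leq\exp(O(\psi(m))).
\end{equation}
If $n$ is bounded or $m<n^{1+1/(2k)}$, this follows from $|\mathcal H_m|\leq n^{rm}$. For large $n$ and $m\geq n^{1+1/(2k)}$, we will show that
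\begin{equation}\label{rec}
|\mathcal H_m|\leq\exp(O(\psi(m)))\max_{m'\leq(1-\alpha)m}|\mathcal H_{m'}|.
\end{equation}
Iterating~\eqref{rec} until fewer than $n^{1+1/(2k)}$ edges remain then gives~\eqref{goal}, because
\[
\sum_{i\geq0}\psi\big((1-\alpha)^im\big)=\sum_{i\geq0}(1-\alpha)^i\Big(\psi(m)+im\log\frac1{1-\alpha}\Big)=O(\psi(m)).
\]

Given $H\in\mathcal H_m$, take sets as in Lemma~\ref{split}. Let $H'$ consist of the edges with one vertex in each $V_i$, and let $H''$ consist of all other edges. The number of choices for $H''$ and the sets is at most
\[
m(r+k)^n\max_{m'\leq(1-\alpha)m}|\mathcal H_{m'}|,
\]
and $m(r+k)^n\leq\exp(O(m))$. Fix these choices. It remains to show that there are at most $\exp(O(\psi(m)))$ possibilities for $H'$.

Let $d=\lceil\alpha m/n\rceil\geq n^{1/(3k)}$. For each $i\in[r]$, the hypergraph
\[
F_i=H''[V_i\cup U_1\cup\dots\cup U_{k-1}]
\]
is linear, $C^r_\ell$-free and $d$-layered, with $U_0=V_i$. Let $J_i$ be its auxiliary graph, which depends only on the choices already fixed. For $v\in[n]\setminus V_i$, put $S_{v,i}=\Gamma_{\partial H'}(v)\cap V_i$.

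We claim that $S_{v,i}$ is independent in $J_i$. Two distinct vertices $u,u'\in S_{v,i}$ lie in distinct edges $f,f'$ of $H'$ through $v$, since each edge of $H'$ has only one vertex in $V_i$. By linearity, $f\cap f'=\{v\}$. Moreover, $f\cap V(F_i)=\{u\}$ and $f'\cap V(F_i)=\{u'\}$. So an $(\ell-2)$-path from $u$ to $u'$ in $F_i$ would form a copy of $C^r_\ell$ with $f$ and $f'$. This proves the claim.

There are at most $rn$ sets $S_{v,i}$. Their total size is $r(r-1)e(H')\leq r^2m$, and together they determine $\partial H'$. Multiplying the bound of Lemma~\ref{indep} over all pairs $(v,i)$, we find that the number of possible shadows $\partial H'$ is at most
\[
\lambda^{-r^2m}\exp(O(dn)).
\]
Here $dn=O(m)$. Since $n/d^k\leq(N/(\alpha m))^k$, we also have $\log(1/\lambda)=O(\log(3AN/m))$. So there are at most $\exp(O(\psi(m)))$ possible shadows. By Lemma~\ref{shadow}, each of them arises from at most $2^{O(m)}$ hypergraphs $H'$. This proves~\eqref{rec}.\qed

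\subsection{Proofs of Theorem~\ref{main} and Corollary~\ref{sharp}}
Let $M=\ex_L(n,C^r_\ell)\leq AN$. Summing~\eqref{goal} over $0\leq m\leq M$ and using the monotonicity of $\psi$, we obtain
\[
\log|\Forb_L(n,C^r_\ell)|\leq\log(M+1)+O(\psi(M))=O(\psi(M)).
\]
Since $\psi(M)\leq\psi(AN)=O(N)$, Theorem~\ref{main} follows.

If $M=\Omega(N)$, then~\eqref{trivial} supplies the lower bound in~\eqref{conj}. Otherwise $M/N\to0$ along some sequence of values of $n$. Along this sequence $\psi(M)=o(N)$, so~\eqref{conj} fails. Finally, $\ex_L(n,C^3_{2k+1})=\Omega(n^{1+1/k})$ for $k\in\{2,3,4,6\}$ by~\cite{EGM}. This proves Corollary~\ref{sharp}.\qed

\end{document}
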